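# Separately Entire Functions on Lie Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heins identified the entire functions on a connected Lie group $G$ with the holomorphic functions on its universal complexification $G_\mathbb C$. Entire functions are real-analytic by definition and obey a bound on all mixed left-invariant derivatives. We show that neither property has to be assumed: a measurable function comes from $G_\mathbb C$ as soon as it is entire along the orbits of a set of Lie algebra generators. Neither measurability nor generation can be dropped. We also extend the correspondence to the $R$-entire functions for every $R>0$, and determine which points they separate when $R\ge1$.

**MSC classification:** 22E30, 32A10, 32D15

## 1. Lie-Taylor Formulas along Generators

The algebra $\mathscr E(G)$ of entire functions was introduced by Heins, Roth and Waldmann [HRW] in order to construct convergent star products. Heins [He] proved that, for connected $G$, pullback along the complexification morphism $\eta\colon G\to G_\mathbb C$ is an isomorphism $\mathscr H(G_\mathbb C)\to\mathscr E(G)$ of Fréchet algebras. We reach the same conclusion from a one-dimensional hypothesis, in the spirit of Hartogs' theorem on separate holomorphy. We also answer the two questions on $R$-entire functions raised in [He, Sec. 1]. The theorem of [He] is not assumed and comes out as a special case.

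Throughout, $G$ is a connected real Lie group of dimension $d\ge1$ with unit $\mathbf 1$ and Lie algebra $\mathfrak g$. We fix non-zero elements $\xi_1,\dots,\xi_k$ which **generate $\mathfrak g$ as a Lie algebra**. They need not span it. Their left-invariant vector fields are $X_1,\dots,X_k$. For a word $\alpha\in\{1,\dots,k\}^m$ we write
$$X_\alpha=X_{\alpha_1}\cdots X_{\alpha_m},\qquad E_\alpha(t)=\exp(t_1\xi_{\alpha_1})\cdots\exp(t_m\xi_{\alpha_m}).$$
The same symbols are used on coverings and complexifications of $G$. On the latter, $t$ may be complex.

We recall the construction of $G_\mathbb C$ from [HN, Thm. 15.1.4]. Let $p\colon\widetilde G\to G$ be the universal covering and $H$ the simply connected complex Lie group with Lie algebra $\mathfrak g_\mathbb C$. Let $\tilde\eta\colon\widetilde G\to H$ integrate the inclusion $\mathfrak g\subseteq\mathfrak g_\mathbb C$. Then $G_\mathbb C$ is the quotient of $H$ by the smallest closed complex subgroup containing $\tilde\eta(\ker p)$, and the projection satisfies $\mathrm{pr}\circ\tilde\eta=\eta\circ p$.

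In exponential charts, $\tilde\eta$ is the inclusion $\mathbb R^d\subseteq\mathbb C^d$. This gives the *identity principle*: a holomorphic function on $H$ is determined by its values on $\tilde\eta(O)$, for any non-empty open $O\subseteq\widetilde G$.

We need the following form of the Chow–Rashevskii theorem.

**Proposition 1.1 (Words).**

1. There is a basis $\chi_1,\dots,\chi_d$ of $\mathfrak g$ with $\chi_i=\mathrm{Ad}(\gamma_i)\xi_{j_i}$, where each $\gamma_i$ is of the form $E_\alpha(t)$.
2. Every element of $G$ is of the form $E_\alpha(t)$.
3. There is a word $\beta$ such that, for every $g\in G$, preimages under $t\mapsto gE_\beta(t)$ of null sets are null and preimages of meagre sets are meagre.

*Proof.* The elements $E_\alpha(t)$ form a subgroup $\Gamma$. The span of the vectors $\mathrm{Ad}(\gamma)\xi_j$ with $\gamma\in\Gamma$ contains every $\xi_j$ and is invariant under every $\mathrm{ad}\,\xi_j$. It therefore equals $\mathfrak g$, which gives 1. The map
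$$(s_1,\dots,s_d)\longmapsto \exp(s_1\chi_1)\cdots\exp(s_d\chi_d)=\prod_{i=1}^d\gamma_i\exp(s_i\xi_{j_i})\gamma_i^{-1}\tag{1.1}$$
is a local diffeomorphism at $0$ with values in $\Gamma$. Hence $\Gamma$ is open, which gives 2. Moreover, (1.1) is the restriction of some $E_\beta$ to an affine subspace, so $E_\beta$ has a regular point. Being real-analytic, $E_\beta$ is a submersion outside a closed nowhere dense null set. This gives 3. ∎

For real-analytic $\phi\colon G\to\mathbb C$, define the *Lie-Taylor majorant* by
$$F_\phi(r)=\sum_{n=0}^\infty c_nr^n,\qquad c_n=\frac1{n!}\sum_{\alpha\in\{1,\dots,k\}^n}|X_\alpha\phi(\mathbf 1)|.$$
For $R\ge0$, let $\mathscr E_R(G)$ be the space of real-analytic $\phi$ for which all the seminorms
$$q_{R,r}(\phi)=\sum_{n=0}^\infty n!^R\,c_n\,r^n,\qquad r>0,$$
are finite, and put $\mathscr E(G)=\mathscr E_0(G)$. When the $\xi_j$ form a basis, these are the definitions of [HRW]. Theorems 1.6 and 1.8 will show that the choice of generators is irrelevant. The next estimate adapts the translation estimate of [HRW, Thm. 4.17] and [He, Sec. 2].

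**Lemma 1.2 (Lie-Taylor formula along words).** Let $\phi\in\mathscr E(G)$, let $\alpha$ be a word of length $m$, and let $n\ge0$. Then $t\mapsto X_j^n\phi(E_\alpha(t))$ extends to an entire function of $z\in\mathbb C^m$ whose modulus is at most $F_\phi^{(n)}(\|z\|_1)$.

*Proof.* The function is real-analytic on $\mathbb R^m$, with Taylor series
$$\sum_{\nu\in\mathbb N_0^m}\frac{t^\nu}{\nu!}\,\bigl(X_{\alpha_1}^{\nu_1}\cdots X_{\alpha_m}^{\nu_m}X_j^n\phi\bigr)(\mathbf 1).$$
The derivative in the $\nu$-th term has modulus at most $(|\nu|+n)!\,c_{|\nu|+n}$. By the multinomial theorem, the series is dominated by $F_\phi^{(n)}(\|t\|_1)$. It thus converges everywhere and represents the function. ∎

**Definition 1.3 (Separately entire functions).** The *orbit functions* of $\phi\colon G\to\mathbb C$ are
$$\phi_{g,j}(t)=\phi(g\exp t\xi_j),\qquad g\in G,\quad j=1,\dots,k.$$
We call $\phi$ *separately continuous*, *separately analytic* or *separately entire* if every orbit function is continuous, is real-analytic, or extends to an entire function, respectively. We call $\phi$ *measurable* if it is measurable for the completed Haar measure or has the Baire property.

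No uniformity in $g$ is required. We split the problem into a question of regularity and a question of extension.

**Theorem 1.4 (Regularity).** A measurable, separately analytic function on $G$ is real-analytic on a dense open subset.

**Theorem 1.5 (Extension).** Let $W\subseteq\widetilde G$ be a domain and $\psi\colon W\to\mathbb C$ real-analytic. Suppose that, for each $j$, the series
$$\sum_{n=0}^\infty \frac{z^n}{n!}\,X_j^n\psi(g)\tag{1.2}$$
converges on all of $\mathbb C$ for every $g$ in some subset $A_j\subseteq W$ of positive Haar measure. Then there is a unique $\Psi\in\mathscr H(H)$ with $\Psi\circ\tilde\eta=\psi$ on $W$.

Together they yield our main result.

**Theorem 1.6 (Separately entire vs. holomorphic).** For a function $\phi\colon G\to\mathbb C$, the following are equivalent.

1. $\phi=\Phi\circ\eta$ for some, necessarily unique, $\Phi\in\mathscr H(G_\mathbb C)$.
2. $\phi\in\mathscr E(G)$.
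3. $\phi$ is real-analytic and, for each $j$, the orbit function $\phi_{g,j}$ extends to an entire function for all $g$ in a set of positive Haar measure.
4. $\phi$ is measurable and separately entire.

Moreover, fix any non-empty, relatively compact open set $W\subseteq G$. Then $\eta^*$ is an isomorphism of Fréchet algebras from $\mathscr H(G_\mathbb C)$ onto the algebra of these functions, topologized either by the seminorms $q_{0,r}$ or by
$$s_r(\phi)=\max_{j}\ \sup_{g\in W}\ \sup_{|z|\le r}|\phi_{g,j}(z)|,\qquad r>0.$$

For a basis, the equivalence of 1 and 2, with the seminorms $q_{0,r}$, is the main theorem of [He]. Conditions 3 and 4 and the seminorms $s_r$ involve no mixed derivatives at all.

*Proof.* We use Theorems 1.4 and 1.5, Proposition 2.3 and Lemma 4.1, whose proofs are independent of the present theorem. Uniqueness follows from the identity principle.

*1 implies 2 and 4.* Condition 2 is contained in Lemma 4.1. Condition 4 holds because $\phi_{g,j}(z)=\Phi(\eta(g)\exp z\xi_j)$.

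*2 implies 3.* Write $g=E_\alpha(t)$. By Lemma 1.2,
$$\sum_n \frac{r^n}{n!}|X_j^n\phi(g)|\le F_\phi(\|t\|_1+r)<\infty\qquad\text{for all }r>0.$$

*Each of 3 and 4 implies 1.* Put $\psi=\phi\circ p$. Under 3, Theorem 1.5 gives $\Psi\in\mathscr H(H)$ with $\Psi\circ\tilde\eta=\psi$ on $\widetilde G$.

Under 4, Theorem 1.4 shows that $\psi$ is real-analytic on some domain, and Theorem 1.5 gives $\Psi$ with $\Psi\circ\tilde\eta=\psi$ on that domain. The difference $\Psi\circ\tilde\eta-\psi$ is separately analytic. If it vanishes on an open set $O$, it therefore vanishes on each of the open sets $O\exp(t\xi_j)$. By Proposition 1.1, it vanishes on $\widetilde G$.

In both cases, consider the closed subgroup
$$\{a\in H:\Psi(ha)=\Psi(h)\text{ for all }h\in H\}.$$
Its Lie algebra consists of the left-invariant vector fields annihilating $\Psi$. This is a complex subspace, so the subgroup is complex. It contains $\tilde\eta(\ker p)$ by the identity principle. Hence $\Psi=\Phi\circ\mathrm{pr}$ with $\Phi\in\mathscr H(G_\mathbb C)$, and $\Phi\circ\eta=\phi$.

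*The topologies.* Lemma 4.1 deals with $q_{0,r}$, and each $s_r\circ\eta^*$ is clearly continuous. For the converse, choose a relatively compact domain $\widetilde W\subseteq\widetilde G$ with $p(\widetilde W)\subseteq W$. Consider the continuous norms
$$\tilde s_r(\Psi)=\max_j\sup_{g\in\widetilde W}\sup_{|z|\le r}|\Psi(\tilde\eta(g)\exp z\xi_j)|$$
on $\mathscr H(H)$. Let $(\Psi_\nu)$ be a Cauchy sequence for all of them. Then $\Psi_\nu(\tilde\eta(g)\exp z\xi_j)$ converges, uniformly for $g\in\widetilde W$ and bounded $z$, to a function $u_j(g,z)$ that is entire in $z$.

The function $u=u_j(\cdot,0)$ does not depend on $j$ and satisfies the hypotheses of Proposition 2.3, so it is real-analytic. Theorem 1.5 gives $\Psi\in\mathscr H(H)$ with $\Psi\circ\tilde\eta=u$ on $\widetilde W$. Then $u_j(g,z)=\Psi(\tilde\eta(g)\exp z\xi_j)$, and so $\tilde s_r(\Psi_\nu-\Psi)\to0$.

The norms $\tilde s_r$ thus define a Fréchet topology, which is the usual one by the open mapping theorem. Every compact $K\subseteq G_\mathbb C$ lies in the image of a compact subset of $H$. Hence there are $C$ and $r$ with
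$$\sup_K|\Phi|\le C\,\tilde s_r(\Phi\circ\mathrm{pr})\le C\,s_r(\eta^*\Phi)\qquad\text{for all }\Phi.\qquad∎$$

**Corollary 1.7 (Entire vectors).** Let $\tau$ be a strongly continuous representation of $G$ on a complex Banach space $V$, and let $v\in V$. If each map $t\mapsto\tau(\exp t\xi_j)v$ extends to an entire $V$-valued function, then there is a holomorphic $f\colon G_\mathbb C\to V$ with $f(\eta(g))=\tau(g)v$ for all $g\in G$.

*Proof.* For $\lambda\in V'$, the function $\phi_\lambda(g)=\lambda(\tau(g)v)$ is continuous and separately entire, with $s_r(\phi_\lambda)\le C_r\|\lambda\|$. By Theorem 1.6, its extension $\Phi_\lambda$ satisfies $\sup_K|\Phi_\lambda|\le C_K\|\lambda\|$ on compact sets $K$. So $f(h)(\lambda)=\Phi_\lambda(h)$ defines a locally bounded, weak-$*$ holomorphic, and hence holomorphic map into $V''$. A continuous functional on $V''$ that annihilates $V$ annihilates $f\circ\eta$, and therefore $f$. By the Hahn–Banach theorem, $f$ takes values in $V$. ∎

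We turn to $R>0$. Heins asks for an intrinsic description of the extensions of $R$-entire functions, and whether there are non-trivial ones when $R\ge1$. Let $\varrho(h)$ be the distance from $\mathbf 1$ to $h$ in a left-invariant Riemannian metric on $G_\mathbb C$.

**Theorem 1.8 (Finite order).** For every $R>0$, the pullback $\eta^*$ is an isomorphism of Fréchet algebras onto $\mathscr E_R(G)$ from the space of all $\Phi\in\mathscr H(G_\mathbb C)$ whose norms
$$\|\Phi\|_\varepsilon=\sup_{h\in G_\mathbb C}|\Phi(h)|\exp\bigl(-\varepsilon\varrho(h)^{1/R}\bigr),\qquad\varepsilon>0,$$
are all finite.

**Theorem 1.9 (Liouville).** Let $R\ge1$. Two points of $G$ are separated by $\mathscr E_R(G)$ if and only if they are separated by a Lie group morphism into a simply connected nilpotent Lie group. In particular:

1. $\mathscr E_R(G)$ contains non-constant functions if and only if there is a non-trivial morphism $G\to\mathbb R$.
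2. $\mathscr E_R(G)$ separates points if and only if $G$ is simply connected and nilpotent.

**Remark 1.10 (Earlier work).** For $\mathbb R^d$ with its standard basis, the implication from 4 to 1 in Theorem 1.6 follows from Siciak's cross theorem [Si], even without measurability.

For non-commuting vector fields, Helffer and Mattera [HM], continuing [DH], proved that locally uniform analytic estimates along bracket-generating analytic fields imply real-analyticity. Antonelli and Le Donne [AL] showed that a distribution on $G$ annihilated by a power of each generator is real-analytic. These are regularity results on the real manifold, whereas Theorem 1.6 assumes no uniform estimates and gives a global holomorphic extension.

For nilpotent and solvable groups with suitably adapted bases, criteria of the type of Corollary 1.7 go back to Goodman [Go] and Penney [Pe]; see also [LL, Prop. 5.6]. We know of no earlier version for arbitrary groups and generators.

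Driver, Gross and Saloff-Coste [DGS] characterize a heat kernel Hilbert space of holomorphic functions by Taylor coefficients in generating directions. This is a Hilbert space relative of the case $R=1/2$ of Theorem 1.8. Theorem 1.9 lies between Aristov's description of the functions of exponential type [Ar] and the reduction to nilpotent quotients for polynomial growth by Miao, Wu and Yang [MWY]; see also [AL]. Its proof uses exponential distortion, as does [Ar].

## 2. Regularity: Baire Category and Wave Front Sets

The proof of Theorem 1.4 has two parts. A category argument, modelled on Osgood's, produces an open set on which the function is continuous and its orbit functions are uniformly controlled. A microlocal argument then gives analyticity there.

We use three facts from [Ke, Sec. 8].

- A function with the Baire property has a continuous restriction to some comeagre set.
- A non-meagre set with the Baire property is comeagre in some non-empty open set.
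- If a subset of a product of two intervals or cubes is comeagre, then so are comeagre many of its sections (Kuratowski–Ulam).

Fix a word $\beta$ of length $m$ as in Proposition 1.1.

**Lemma 2.1.** A separately continuous function $\phi$ that is measurable for the completed Haar measure is Borel. In particular, it has the Baire property.

*Proof.* Passing to $\arctan\operatorname{Re}\phi$ and $\arctan\operatorname{Im}\phi$, we may assume that $\phi$ is real and bounded. Choose a bounded Borel function $\psi_m$ that equals $\phi$ almost everywhere. Define bounded Borel functions $\psi_{m-1},\dots,\psi_0$ by
$$\psi_{i-1}(g)=\limsup_{\nu\to\infty}\ \nu\int_0^{1/\nu}\psi_i(g\exp t\xi_{\beta_i})\,dt.$$
Fix $g\in G$. We claim that $\psi_i$ and $\phi$ agree at $gE_\beta(t_1,\dots,t_i,0,\dots,0)$ for almost all $(t_1,\dots,t_i)$.

For $i=m$ this is Proposition 1.1. If it holds for $i$, then by Fubini's theorem, for almost all $(t_1,\dots,t_{i-1})$ the two functions agree for almost all $t_i$. Since $\phi$ is continuous in $t_i$, averaging gives the claim for $i-1$. For $i=0$ we obtain $\psi_0(g)=\phi(g)$. As $g$ was arbitrary, $\phi=\psi_0$. ∎

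**Lemma 2.2.** Let $\phi$ be separately continuous, $U\subseteq G$ open and $N\subseteq G$ meagre. Then $\phi(U)\subseteq\overline{\phi(U\setminus N)}$.

*Proof.* Let $C$ denote the closure and fix $g\in U$. For comeagre many $t$ in a small cube around $0$ we have $\phi(gE_\beta(t))\in C$. By the Kuratowski–Ulam theorem, for comeagre many $(t_1,\dots,t_{m-1})$ this holds for a dense set of $t_m$. By separate continuity, it then holds for $t_m=0$. Repeating this with $t_{m-1},\dots,t_1$ gives $\phi(g)\in C$. ∎

The next statement is a special case of the theorem of Helffer and Mattera [HM]. We include a proof, which uses the propagation of analytic singularities along complex curves, as in [HT]. Write $\mathbb D$ for the open unit disc.

**Proposition 2.3.** Let $W\subseteq G$ be open, $u\colon W\to\mathbb C$ continuous and $M>0$. Suppose that, for all $g\in W$ and all $j$, the function $t\mapsto u(g\exp t\xi_j)$ agrees near $0$ with a holomorphic function on $\mathbb D$ that is bounded by $M$. Then $u$ is real-analytic.

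*Proof.* The analytic wave front set $WF_A(u)$ is a conic subset of $T^*W\setminus0$. It is local and invariant under analytic changes of coordinates, and it is empty exactly when $u$ is real-analytic [Hö, Sec. 8.4–8.5].

For a bounded, compactly supported function $v$ on $\mathbb R^d$, put
$$T_\lambda v(\zeta)=\int e^{-\lambda\sum_i(\zeta_i-y_i)^2/2}\,v(y)\,dy,\qquad\zeta\in\mathbb C^d,\ \lambda>0.$$
By [Hö, Thm. 9.6.3], a point $(x,\mu)$ with $\mu\ne0$ lies outside $WF_A(v)$ if and only if there are $C,c>0$ such that
$$|T_\lambda v(\zeta)|\le Ce^{\lambda(|\operatorname{Im}\zeta|^2/2-c)}\tag{2.1}$$
for all $\lambda>0$ and all $\zeta$ in a neighbourhood of $x-i\mu$.

Fix $g\in W$ and $j$. Use the coordinates $(y_1,y')\mapsto g\exp(y')\exp(y_1\xi_j)$, with $y'$ in a linear complement of $\xi_j$. In these coordinates $X_j=\partial/\partial y_1$. Choose $0<a<1/2$ so that they cover a neighbourhood of the cube $Q=[-a,a]^d$ within $W$. For fixed $y'$, the function $u(\cdot,y')$ is real-analytic on $[-a,a]$. It is therefore the restriction of a holomorphic function on $\mathbb D$ bounded by $M$.

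Let $v=1_Qu$ and let $P=\{|\operatorname{Re}\zeta_1|<a/2,\ |\operatorname{Im}\zeta_1|<a/2\}$. Given $\zeta_1\in P$ with imaginary part $\sigma$, move the $y_1$-integration in $T_\lambda v$ to the polygon
$$-a\ \to\ -a+i\sigma\ \to\ a+i\sigma\ \to\ a .$$
This polygon lies in $\mathbb D$ and has length at most $3a$. Along it, $\operatorname{Re}(\zeta_1-y_1)^2\ge0$. Consequently, the holomorphic functions
$$f_{\lambda,\zeta'}(\zeta_1)=e^{-\lambda|\operatorname{Im}\zeta'|^2/2}\,T_\lambda v(\zeta_1,\zeta')$$
are bounded on $P$ by $3a(2a)^{d-1}M$, uniformly in $\lambda$ and $\zeta'$. This has two consequences.

First, (2.1) holds near $-i\mu$ whenever $0<|\mu_1|<a/2$. As the wave front set is conic, $(0,\mu)\in WF_A(v)$ forces $\mu_1=0$.

Second, let $\mu=(0,\mu')$ and suppose that $((s,0),\mu)\notin WF_A(v)$ for some $|s|<a/2$. Then $|f_{\lambda,\zeta'}|\le Ce^{-c\lambda}$ on a real interval around $s$, uniformly for $\zeta'$ near $-i\mu'$. The two-constants theorem in $P$ gives $|f_{\lambda,\zeta'}|\le C'e^{-c'\lambda}$ on a neighbourhood of $0$, with the same uniformity. Hence $(0,\mu)\notin WF_A(v)$.

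Now identify $T^*W$ with $W\times\mathfrak g^*$ by left translation. In our coordinates, right multiplication by $\exp s\xi_j$ is translation in $y_1$. We have therefore shown that every $(g,\mu)\in WF_A(u)$ satisfies
$$\mu(\xi_j)=0\qquad\text{and}\qquad\bigl(g\exp s\xi_j,\ \mu\circ\mathrm{Ad}(\exp s\xi_j)\bigr)\in WF_A(u)\quad\text{for small }s.$$
Let $\mathfrak a\subseteq\mathfrak g$ be the common kernel of all $\mu$ occurring in $WF_A(u)$. It contains every $\xi_j$. Differentiating at $s=0$ shows that $[\xi_j,\mathfrak a]\subseteq\mathfrak a$. Hence $\mathfrak a=\mathfrak g$, and $WF_A(u)$ is empty. ∎

*Proof of Theorem 1.4.* By Lemma 2.1, we may assume that $\phi$ has the Baire property. The functions $g\mapsto\phi_{g,j}^{(n)}(0)$ are pointwise limits of linear combinations of right translates of $\phi$, so they have the Baire property too. Hence so do the sets
$$B_C=\bigl\{g\in G:|\phi^{(n)}_{g,j}(0)|\le C^{n+1}n!\ \text{ for all }j,n\bigr\},\qquad C\in\mathbb N,$$
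and these sets cover $G$.

Every non-empty open set thus contains a non-empty open set $W$ in which some $B_C$ is comeagre. It suffices to prove that $\phi$ is real-analytic on $W$. Choose $A\subseteq B_C\cap W$, comeagre in $W$, such that $\phi|_A$ is continuous. Replace each $\xi_j$ by $\xi_j/(2C)$ and put $M=2C$. For $g\in A$, the function $\phi_{g,j}$ then extends holomorphically to $\mathbb D$ with bound $M$, and
$$|\phi(g\exp t\xi_j)-\phi(g)|\le M|t|\qquad\text{for }|t|<1.\tag{2.2}$$

We show that $\phi$ is continuous on $W$. Let $\omega(g)$ be the infimum of $\operatorname{diam}\phi(U)$ over the open neighbourhoods $U$ of $g$. By Lemma 2.2, these diameters do not change when a meagre set is removed from $U$. In particular, $\omega=0$ on $A$.

For open $U\subseteq W$ and $h=\exp t\xi_j$ with $|t|<1$, the same lemma and (2.2) give
$$\operatorname{diam}\phi(Uh)=\operatorname{diam}\phi\bigl((U\cap A)h\bigr)\le\operatorname{diam}\phi(U)+2M|t|.$$
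Therefore
$$\omega(g\exp t\xi_j)\le\omega(g)+2M|t|\qquad\text{for all }g\in W,\ |t|<1.\tag{2.3}$$
Fix $g\in W$. For small $\delta>0$, all points $gE_\beta(t)$ with $\|t\|_1<\delta$ lie in $W$. By Proposition 1.1, one of them lies in $A$. Returning from this point to $g$ one factor at a time, (2.3) yields $\omega(g)\le2M\delta$. Hence $\omega=0$ on $W$.

Finally, approximate $g\in W$ by points $g_\nu\in A$. By Montel's theorem, a subsequence of $\phi_{g_\nu,j}$ converges on $\mathbb D$ to a holomorphic function bounded by $M$. By the continuity of $\phi$ on $W$, this limit equals $\phi_{g,j}$ for small real arguments. Proposition 2.3 now applies. ∎

## 3. Extension: Complete Flows over $H$

We continue $\psi$ analytically as far as possible and show that the fields $X_j$ are complete on the resulting Riemann domain. As in Palais' integration theorem [Pa], completeness of the generators then forces the domain to be a covering of $H$. The completeness comes from a standard variant of Hartogs' lemma.

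**Lemma 3.1 (Hartogs).** Let $\Omega$ be a connected complex manifold of dimension $d$. Let $(u_n)$ be a sequence of plurisubharmonic functions on $\Omega$, locally uniformly bounded above, where the constant $-\infty$ is allowed. Suppose that, in some holomorphic chart, $u_n\to-\infty$ pointwise on a set $A\subseteq\mathbb R^d\subseteq\mathbb C^d$ of positive Lebesgue measure. Then $u_n\to-\infty$ locally uniformly on $\Omega$.

*Proof.* The statement is unaffected by subtracting a constant, so on any given compact set we may assume $u_n\le0$. Choose a polydisc with real centre, relatively compact in the chart, which meets $A$ in positive measure. We show that $u_n\to-\infty$ pointwise on it.

Let $d=1$. Seen from a point $z$ of either open half-disc, $A$ has positive harmonic measure $\omega_z(A)$. We have $u_n(z)\le\int_Au_n\,d\omega_z$, and the right side tends to $-\infty$ by Fatou's lemma. For real $z$, apply Fatou's lemma to the mean over a small circle around $z$.

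Let $d>1$. By Fubini's theorem, the set $A'$ of those $x'$ whose section of $A$ has positive length has positive measure. The case $d=1$ gives convergence at $(z_1,x')$ for all $z_1$ and all $x'\in A'$. Now fix $z_1$ and use induction on $d$.

Next, suppose that $u_n\to-\infty$ pointwise on a non-empty open subset $O$ of a coordinate ball $B(x,r)$, and that $\overline{B(x,3r)}$ lies in the chart. For $y\in B(x,r)$, the sub-mean value inequality and Fatou's lemma give
$$u_n(y)\le\frac1{\operatorname{vol}B(y,2r)}\int_Ou_n\longrightarrow-\infty,$$
uniformly in $y$. The open set of points near which the convergence is uniform is thus non-empty and closed. ∎

*Proof of Theorem 1.5.* Uniqueness is the identity principle.

*Step 1: The Riemann domain.* For $g\in W$, there is a unique holomorphic germ $\sigma(g)$ at $\tilde\eta(g)$ whose pullback is the germ of $\psi$ at $g$. The map $\sigma$ is continuous from $W$ to the étalé space of holomorphic germs on $H$. Let $\Omega$ be the connected component containing $\sigma(W)$.

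Then $\Omega$ is a Hausdorff complex manifold. It carries a local biholomorphism $\varpi\colon\Omega\to H$ and a holomorphic function $f$, which assigns to each germ its value. We have $\varpi\circ\sigma=\tilde\eta$ and $f\circ\sigma=\psi$. It suffices to show that $\varpi$ is a covering. Indeed, $H$ is simply connected, so we may then take $\Psi=f\circ\varpi^{-1}$.

*Step 2: Entire flows.* Fix $j$, lift the holomorphic vector field $X_j$ to $\Omega$, and put $a_n=X_j^nf/n!$. The Cauchy estimates along the local flow show that the plurisubharmonic functions $u_n=\frac1n\log|a_n|$, $n\ge1$, are locally uniformly bounded above.

Choose $g\in W$ such that every neighbourhood of $g$ meets $A_j$ in positive measure. In the chart of $\Omega$ at $\sigma(g)$ given by $\zeta\mapsto\tilde\eta(g)\exp\zeta$, the real points are the points $\sigma(g\exp x)$. Since $a_n\circ\sigma=X_j^n\psi/n!$, the hypothesis on (1.2) says that $u_n\to-\infty$ on a real set of positive measure. By Lemma 3.1, the series
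$$\hat f(x,z)=\sum_{n=0}^\infty a_n(x)z^n$$
converges locally uniformly on $\Omega\times\mathbb C$. It satisfies $\partial_z\hat f=X_j\hat f$.

Near $x\in\Omega$, identify $\Omega$ with an open subset of $H$ by means of $\varpi$. The differential equation gives
$$\hat f(h\exp s\xi_j,z)=\hat f(h,z+s)\tag{3.1}$$
for $h$ near $\varpi(x)$, small $s\in\mathbb C$ and all $z\in\mathbb C$. Let $\kappa^j_z(x)$ be the germ at $\varpi(x)\exp z\xi_j$ of the function
$$h\longmapsto\hat f\bigl(h\exp(-z\xi_j),z\bigr).$$
By (3.1), the germs $\kappa^j_{z'}(x')$ with $(x',z')$ near $(x,z)$ are all germs of this one function. So $(x,z)\mapsto\kappa^j_z(x)$ is continuous. Since $\kappa^j_0(x)=x$, it takes values in $\Omega$. By construction,
$$\varpi(\kappa^j_z(x))=\varpi(x)\exp z\xi_j .$$
The continuous map $z\mapsto\kappa^j_{-z}\kappa^j_z(x)$ takes values in a discrete fibre of $\varpi$, so it is constantly $x$. Hence each $\kappa_z^j$ is a homeomorphism of $\Omega$.

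*Step 3: The covering property.* Take $\chi_i=\mathrm{Ad}(\gamma_i)\xi_{j_i}$ from Proposition 1.1, with the products $\gamma_i$ now formed in $H$. Composing maps $\kappa^j_t$, we obtain homeomorphisms $K_i$ of $\Omega$ that lift right multiplication by $\gamma_i$. Then
$$L^i_z=K_i^{-1}\circ\kappa^{j_i}_z\circ K_i$$
lifts right multiplication by $\exp z\chi_i$, and $L^i_0=\mathrm{id}$.

The map $z\mapsto\exp(z_1\chi_1)\cdots\exp(z_d\chi_d)$ sends a small polydisc homeomorphically onto a neighbourhood $V$ of $\mathbf 1$ in $H$. For every $x\in\Omega$,
$$\varpi(x)\exp(z_1\chi_1)\cdots\exp(z_d\chi_d)\longmapsto L^d_{z_d}\circ\dots\circ L^1_{z_1}(x)$$
is thus a continuous section of $\varpi$ over $\varpi(x)V$ that passes through $x$. The set $V$ does not depend on $x$.

Choose a connected open $V_0\ni\mathbf 1$ with $V_0^{-1}V_0\subseteq V$, and let $h\in H$. Every point of $\varpi^{-1}(hV_0)$ lies on a section over $hV_0$. Such sections have open images, and two of them coincide as soon as they meet. Hence $hV_0$ is evenly covered. The image of $\varpi$ is then open and closed, and $\varpi$ is a covering. ∎

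## 4. Growth: Cauchy Estimates and a Liouville Theorem

On $G_\mathbb C$, and likewise on its complex quotient groups, define
$$\ell(h)=\inf\bigl\{\|z\|_1: h=E_\alpha(z)\text{ for a word }\alpha\text{ and a complex tuple }z\bigr\}.$$
The complex version of (1.1) shows that $\ell$ is bounded near $\mathbf 1$. As $\ell$ is subadditive, it is finite and bounded on compact sets. There is a constant $C$ such that
$$\varrho\le C\ell\qquad\text{and}\qquad\ell\le C(1+\varrho).\tag{4.1}$$
The first inequality holds because $\varrho$ is subadditive and $\varrho(\exp\zeta)\le\|\zeta\|$. For the second, cut a path from $\mathbf 1$ to $h$ into pieces of length at most one. Left-invariant metrics are complete, so the sets $\{\ell\le r\}$ are relatively compact. For $\Phi\in\mathscr H(G_\mathbb C)$, the quantities
$$M_\Phi(r)=\sup\{|\Phi(h)|:\ell(h)\le r\}$$
are therefore finite, and they define the topology of $\mathscr H(G_\mathbb C)$.

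The first estimate below is the Lie-theoretic Cauchy estimate of [He, Sec. 3], applied to generators.

**Lemma 4.1 (Cauchy estimates).** Let $\Phi\in\mathscr H(G_\mathbb C)$ and $\phi=\eta^*\Phi$. For all $r,s>0$ and $n\ge0$,
$$c_n\le\Bigl(\frac{ek}{s}\Bigr)^nM_\Phi(s)\qquad\text{and}\qquad M_\Phi(r)\le F_\phi(r)\le2M_\Phi(2ekr).$$

*Proof.* For a word $\alpha$ of length $n\ge1$ we have
$$X_\alpha\phi(\mathbf 1)=\partial_{z_1}\cdots\partial_{z_n}\Phi(E_\alpha(z))\big|_{z=0}.$$
Cauchy's inequality on the polydisc with all radii $s/n$ bounds this by $(n/s)^nM_\Phi(s)$. There are $k^n$ words, and $n^n\le e^nn!$. This gives the first estimate, which is trivial for $n=0$.

Taking $s=2ekr$ and summing gives the upper bound for $F_\phi$. In particular, $\phi\in\mathscr E(G)$. Lemma 1.2 now shows that $|\Phi(E_\alpha(z))|\le F_\phi(\|z\|_1)$. Taking the infimum over all representations of $h$ yields $|\Phi(h)|\le F_\phi(\ell(h))$. ∎

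*Proof of Theorem 1.8.* By (4.1), replacing $\varrho$ with $\ell$ gives an equivalent family of norms $\|\cdot\|_\varepsilon$, and we do so. Since $\mathscr E_R(G)\subseteq\mathscr E(G)$, Theorem 1.6 reduces the claim to a comparison of norms for $\phi=\eta^*\Phi$.

For $n\ge1$, apply Lemma 4.1 with $s=(n/\varepsilon)^R$. Then $M_\Phi(s)\le e^n\|\Phi\|_\varepsilon$, and so
$$n!^R\,c_n\le(e^2k\varepsilon^R)^n\,\|\Phi\|_\varepsilon .$$
This also holds for $n=0$. Thus $q_{R,r}(\phi)\le2\|\Phi\|_\varepsilon$ whenever $2e^2k\varepsilon^Rr\le1$.

Conversely, let $h\in G_\mathbb C$ and put $x=(\ell(h)/r)^{1/R}$. Then
$$|\Phi(h)|\le\sum_{n=0}^\infty c_n\ell(h)^n=\sum_{n=0}^\infty n!^Rc_nr^n\Bigl(\frac{x^n}{n!}\Bigr)^R\le q_{R,r}(\phi)\,e^{Rx}.$$
Thus $\|\Phi\|_\varepsilon\le q_{R,r}(\phi)$ whenever $Rr^{-1/R}\le\varepsilon$. ∎

*Proof of Theorem 1.9.* A simply connected nilpotent Lie group has a faithful representation by unipotent upper triangular matrices (Birkhoff's embedding theorem, see [CG, Ch. 1]). Compose it with a morphism from $G$. The resulting matrix coefficients have $c_n=0$ for large $n$, because long products of strictly upper triangular matrices vanish. They therefore lie in every $\mathscr E_R(G)$. This proves one direction.

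For the other, let $\mathcal V$ be the space of all $\Phi\in\mathscr H(G_\mathbb C)$ with $|\Phi|\le C_\varepsilon e^{\varepsilon\ell}$ for every $\varepsilon>0$. It is invariant under translations. By Theorem 1.8, it contains the extensions of all elements of $\mathscr E_R(G)$ for $R\ge1$. The set
$$K=\{a\in G_\mathbb C:\Phi(ha)=\Phi(h)\text{ for all }h\in G_\mathbb C,\ \Phi\in\mathcal V\}$$
is a closed subgroup. It is normal by translation invariance, and complex by the argument used for Theorem 1.6.

The elements of $\mathcal V$ descend to $N=G_\mathbb C/K$. They obey the same bounds there, since each product $E_\alpha(z)$ lifts to $G_\mathbb C$. By the definition of $K$, an element $\zeta\in\operatorname{Lie}(N)$ vanishes if all the functions
$$z\longmapsto\Phi(h\exp z\zeta),\qquad h\in N,\ \Phi\in\mathcal V,\tag{4.2}$$
are constant. Subadditivity also gives $\ell(\exp z\zeta)\le C_\zeta(1+|z|)$ for every $\zeta$. We show that $N$ is nilpotent and simply connected.

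Suppose $N$ is not nilpotent. By Engel's theorem, there are $\chi$ and $\zeta\ne0$ in $\operatorname{Lie}(N)$ with $[\chi,\zeta]=\zeta$. Then
$$\exp(e^w\zeta)=\exp(w\chi)\exp(\zeta)\exp(-w\chi),$$
so $\ell(\exp z\zeta)\le C(1+\log|z|)$ for $|z|\ge1$. The entire functions (4.2) are then $O(|z|^{1/2})$, hence constant. This contradicts $\zeta\ne0$.

Suppose the nilpotent group $N$ is not simply connected. The exponential map of its universal covering is bijective, so there is $\zeta\neq0$ with $\exp\zeta=\mathbf 1$. The functions (4.2) are then $1$-periodic and $O(e^{\varepsilon|z|})$ for every $\varepsilon>0$. Computing their Fourier coefficients on the lines $\operatorname{Im}z=y$ and letting $y\to\pm\infty$ shows that they are constant. This is again a contradiction.

Thus every element of $\mathscr E_R(G)$ factors through the single morphism $G\to N$, which proves the equivalence. The image of this morphism is an integral subgroup of $N$, so it is closed, simply connected and nilpotent. If it is non-trivial, it has $\mathbb R$ as a quotient. If the morphism is injective, $G$ is isomorphic to its image. Statements 1 and 2 follow. ∎

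## 5. The Heisenberg Group and the Affine Group

The following examples show that the hypotheses of Theorem 1.6 are needed.

**Example 5.1 (Generation).** Suppose $\xi_1,\dots,\xi_k$ generate only a proper subalgebra. The corresponding integral subgroup is $\sigma$-compact and different from $G$. Its indicator function is Borel and has constant orbit functions, but it is not continuous. So conditions 1 and 4 of Theorem 1.6 are equivalent exactly when the $\xi_j$ generate $\mathfrak g$.

**Example 5.2 (Measurability).** Let $G=\mathbb R^3$ be the Heisenberg group, with
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Take the generators with $\exp t\xi_1=(t,0,0)$ and $\exp t\xi_2=(0,t,0)$. Using a transcendence basis, choose a non-zero additive map $D\colon\mathbb R\to\mathbb R$ with $D(ab)=aD(b)+bD(a)$. Define
$$\phi(x,y,z)=D(z)-xD(y).$$
For $g=(x,y,z)$ we find
$$\phi_{g,1}(t)=\phi(x+t,y,z)=\phi(g)-tD(y),$$
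$$\phi_{g,2}(t)=\phi(x,y+t,z+xt)=\phi(g)+tD(x).$$
Every orbit function is affine, so $\phi$ is separately entire. However, $\phi(0,0,z)=D(z)$ vanishes on $\mathbb Q$ but not identically, so $\phi$ is discontinuous. In contrast to the case of $\mathbb R^d$, measurability cannot be omitted.

**Example 5.3 (Too few base points).** Let $G=\mathbb R^2$ be the affine group, with
$$(s,b)(s',b')=(s+s',\,b+e^sb').$$
Its complexification is $\mathbb C^2$ with the same product. The function
$$\phi(s,b)=\frac{s\,b}{e^s-1}$$
is real-analytic on $G$. Since $\exp(\sigma,\beta)=\bigl(\sigma,\beta(e^\sigma-1)/\sigma\bigr)$, we have $\phi(\exp(\sigma,\beta))=\beta$. Thus $\phi$ is linear along every one-parameter subgroup. Nevertheless, it has poles at $s\in2\pi i\,\mathbb Z\setminus\{0\}$ and does not extend to $G_\mathbb C$.

For the standard basis, all orbit functions $\phi_{g,2}$ are affine, while $\phi_{g,1}$ is entire exactly when $g$ lies on the line $b=0$. So the sets of positive measure in condition 3 of Theorem 1.6 cannot be replaced by hypersurfaces.
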